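# All Killing–Yano forms and Killing tensors of a warped space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all conformal Killing–Yano forms, Killing tensors, and conformal Killing tensors of a warped space in terms of data on its two factors, for any rank, signature, and warp factor. The forms fall into four explicit families, the first of which contains the known lifts. The symmetric tensors are built from modes of the two factors with matching exponents. If the base is compact and Riemannian, every Killing tensor factorizes. If both factors are, so does every conformal Killing tensor. As an application, we find the Killing tensors of every rank for static black holes with an arbitrary compact horizon.

## I. Introduction

Killing tensors and Killing–Yano forms account for much of the integrability of black hole spacetimes [1, 2]. Many such spacetimes are warped products, and one would like to read off their hidden symmetries from the factors. Krtouš, Kubizňák, and Kolář [3] proved four theorems giving *sufficient* conditions for a symmetry of one factor to lift to the warped space; see also [4, 5]. This leaves open what other symmetries a warped space can have.

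Complete answers are known in special cases:

- Moroianu and Semmelmann [6] classified conformal Killing–Yano forms on a product of two *compact Riemannian* manifolds.
- Heil, Moroianu, and Semmelmann [7] did the same for conformal Killing tensors of *rank two*.
- Matveev and Nikolayevsky [8] described Killing tensors of any rank on a *direct* product. They showed that these factorize on a Riemannian product with one compact factor.

For a nonconstant warp factor, rank two Killing tensors adapted to the splitting were characterized in [9]. Higher rank examples over a one-dimensional base come from the extension procedure of Chanu, Degiovanni, and Rastelli [10].

Here we give necessary and sufficient conditions on an arbitrary warped space. Theorems 1 and 2 classify the forms, without the compactness and signature assumptions of [6]. Theorem 3 classifies Killing and conformal Killing tensors of every rank. Theorem 4 extends the factorization theorem of [8] to any warp factor, and that of [7] to any rank. To our knowledge these results are new.

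Section II fixes the definitions and Sec. III states the theorems. Section IV gives simple examples, Sec. V treats static black holes, and Sec. VI is a summary. The proofs are in Appendices A and B.

## II. Killing–Yano and Killing tensors

### A. Notations

Manifolds are smooth, connected, oriented, and without boundary. Metrics have arbitrary signature unless stated otherwise. Vectors are identified with 1-forms, and $a\cdot\alpha$ is the contraction of a vector with the first index of a form.

A symmetric tensor is identified with the homogeneous polynomial $K=K^{a_1\dots a_q}P_{a_1}\cdots P_{a_q}$ in the momenta. By a *polynomial* we mean a polynomial in the momenta with smooth, possibly complex, coefficients.

### B. Review of definitions

A $j$-form $\alpha$ in dimension $d$ is a *conformal Killing–Yano (CKY) form* if

$$\nabla_a\alpha=a\cdot\Phi\alpha+a\wedge\Xi\alpha,\qquad \Phi\alpha=\frac{\mathrm d\alpha}{j+1},\qquad \Xi\alpha=\frac{\nabla\cdot\alpha}{d-j+1}. \tag{2.1}$$

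It is *Killing–Yano (KY)* if $\Xi\alpha=0$, and *closed conformal Killing–Yano (CCKY)* if $\Phi\alpha=0$. All functions and all $d$-forms are CKY.

We use the following standard facts [2, 11]. We have $\Phi^2=\Xi^2=0$, and Hodge duality exchanges $\Phi$ and $\Xi$ up to sign. KY forms with $j>0$ and CCKY forms with $j<d$ form finite-dimensional spaces. If the metric is multiplied by $w^2$, then $w^{j+1}\alpha$ is CKY for the new metric, with strengths

$$w^{j+1}(\Phi\alpha+\lambda\wedge\alpha),\qquad w^{j-1}(\Xi\alpha+\lambda\cdot\alpha),\qquad \lambda=\mathrm d\ln w. \tag{2.2}$$

A *special pair with constant $c$* consists of a special Killing form $\alpha$ in the sense of [11] and its strength $\alpha'$:

$$\nabla_a\alpha=a\cdot\alpha',\qquad \nabla_a\alpha'=-c\,a\wedge\alpha. \tag{2.3}$$

Let $H=\frac12g^{ab}P_aP_b$. A symmetric tensor $K$ is a *Killing tensor* if $\{K,H\}=0$, and a *conformal Killing tensor (CKT)* if $\{K,H\}$ is a multiple of $H$. Killing tensors of a given rank form a finite-dimensional space [12]. For $d\ge3$, so do CKTs modulo multiples of $H$. This is because their equation is of finite type [13], a property of the complexified symbol that does not depend on the signature.

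## III. Classifying the hidden symmetries

### A. Warped spaces

Let $M=\tilde M\times\bar M$, with base $\tilde M$ of dimension $m\ge1$, fibre $\bar M$ of dimension $n\ge1$, and $D=m+n\ge3$. The metric is

$$g=\tilde g+w^2\bar g=w^2(\hat g+\bar g),\qquad \hat g=w^{-2}\tilde g, \tag{3.1}$$

where $w>0$ is a function on the base. Hamiltonians $H$ and Levi-Civita tensors $\varepsilon$ carry the accent of their metric. In particular, $H=\tilde H+w^{-2}\bar H$.

### B. Theorems for forms

Fix $1\le p\le D-1$. A $p$-form on $M$ has components of base degree $k$ and fibre degree $p-k$, where

$$k_0=\max(0,p-n)\le k\le k_1=\min(p,m).$$

Note that $k_0<k_1$. We call these base and fibre degrees *admissible*. On either factor we set

$$\delta_+=\Phi,\qquad \delta_-=\Xi,$$

except that $\delta_+=0$ in the highest admissible degree and $\delta_-=0$ in the lowest.

We call a CKY form $\alpha$ of admissible degree *quadratic* if $\delta_\pm\alpha$ are CKY and there is a parallel form $\alpha^\circ\neq0$ such that

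$$\delta_+\delta_-\alpha=\alpha^\circ,\qquad \delta_-\delta_+\alpha=-\alpha^\circ. \tag{3.2}$$

The first condition is dropped in the lowest admissible degree and the second in the highest.

Below, $\alpha$ always denotes a CKY form of $\hat g$ and $\beta$ a CKY form of $\bar g$. Every term has total degree $p$.

**Theorem 1.** *A $p$-form $\psi$ is a CKY form of the metric (3.1) if and only if $\psi=w^{p+1}u$, where $u$ is a finite sum of forms of the following types.*

*(a) Products $\alpha\wedge\beta$ with $\delta_\pm\alpha=0$ and $\delta_\pm\beta=0$. Explicitly, these are*

$$\bar f,\qquad \hat\varepsilon\wedge\bar h,\qquad \hat f,\qquad \hat h\wedge\bar\varepsilon,\qquad \hat\omega\wedge\bar\omega, \tag{3.3}$$

*where $f$ stands for a KY form, $h$ for a CCKY form, and $\omega$ for a parallel form.*

*(b) Pairs*

$$\alpha\wedge\beta'-(-1)^k\alpha'\wedge\beta,\qquad k=\deg\alpha, \tag{3.4}$$

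*where $(\beta,\beta')$ and $(\alpha,\alpha')$ are special pairs with constants $c\ne0$ and $-c$.*

*(c) Chains $\sum_{k=i}^{j}\alpha_k\wedge\beta_k$ of nonzero terms, with $i<j$ and $\deg\alpha_k=k$. For each $i\le k<j$, one of the following two lines holds, the choice alternating with $k$:*

$$\begin{aligned}\delta_+\alpha_k&=\alpha_{k+1}, &\qquad \delta_+\beta_{k+1}&=(-1)^{k+1}\beta_k;\\ \delta_-\alpha_{k+1}&=\alpha_k, & \delta_-\beta_k&=(-1)^k\beta_{k+1}.\end{aligned} \tag{3.5}$$

*All $\delta_\pm\alpha_k$ and $\delta_\pm\beta_k$ not prescribed in this way vanish.*

*(d) Squares, built from quadratic forms $\alpha$ and $\beta$, with $k=\deg\alpha$:*

$$\alpha^\circ\wedge\beta+\alpha\wedge\beta^\circ-(-1)^k\bigl(\delta_+\alpha\wedge\delta_-\beta-\delta_-\alpha\wedge\delta_+\beta\bigr). \tag{3.6}$$

**Theorem 2.** *The form $\psi$ is KY if and only if the sum in Theorem 1 can be chosen so that, in each term $\alpha\wedge\beta$ of base degree $k$, the form $w^{k+1}\alpha$ is KY for $\tilde g$, and $\beta$ is KY whenever $k=m$. It is CCKY if and only if the sum can be chosen so that each $w^{k+1}\alpha$ is closed, and $\beta$ is closed whenever $k=0$.*

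The first two forms in (3.3) give Theorem 1 of [3]. The next two, subject to the CCKY and KY conditions respectively, give Theorem 3 of [3]. Types (b)–(d) couple different bidegrees and are not lifts from one factor. For Einstein factors, the ingredients of type (b) are familiar from the theory of normal conformal Killing forms [14].

Suppose that one factor is compact and Riemannian. Each chain or square contains, on each factor, a nonzero parallel form that is exact or a divergence. Integration by parts excludes this, and also shows that the constant of a pair (b) on the compact factor is positive. Hence only types (a) and (b) remain. If both factors are compact and Riemannian, only (a) remains, which is the theorem of [6].

A compact simply connected Riemannian manifold carrying a nonzero special pair with $c>0$ is a round sphere, Sasakian, nearly Kähler, or nearly parallel $G_2$ [11, 15]. For any other compact simply connected Riemannian fibre, the list (3.3) is therefore complete, whatever the base and the warp factor.

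### C. Theorems for symmetric tensors

Define an operator $X$ on the fibre and an operator $Y$ on the base by

$$X=\{\,\cdot\,,\bar H\},\qquad Y=w^2\{\,\cdot\,,h\},\qquad h=\tilde H+\tfrac12w^{-2}. \tag{3.7}$$

Let $\mu\in\mathbb C$ and let $s\ge1$ be an integer. A *fibre mode* is a polynomial $\phi$ on $T^*\bar M$, and a *base mode* is a polynomial $f$ on $T^*\tilde M$, such that

$$(X-\mu)^s\phi\equiv0 \pmod{2\bar H-1},\qquad (Y+\mu)^sf=0. \tag{3.8}$$

For a *null base mode*, the second equation is required only modulo $h$.

**Theorem 3.** *A symmetric tensor $K$ is a Killing tensor of the metric (3.1) if and only if, modulo $2\bar H-1$, it is a finite sum of expressions*

$$\sum_{j=0}^{s-1}(-1)^j\,\bigl[(Y+\mu)^jf\bigr]\,\bigl[(X-\mu)^{s-1-j}\phi\bigr], \tag{3.9}$$

*where $f$ and $\phi$ are a base mode and a fibre mode with the same $\mu$ and $s$. It is a CKT if and only if the same holds modulo $2\bar H-1$ and $H$, with null base modes.*

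*Moreover, the even and odd parts in the momenta of any expression (3.9), made homogeneous by inserting powers of $2\bar H$, are complex Killing tensors or CKTs, respectively.*

For $w=1$ and $\mu=0$, formula (3.9) is that of [8]. Taking $f=1$, $\mu=0$, and $s=1$ gives Theorem 2 of [3].

Theorem 4 of [3] concerns tensors that depend only on the base. For such $K$, the bracket $\{K,\hat H+\bar H\}=\{K,\hat H\}$ contains no fibre momenta, so it is divisible by $H$ only if it vanishes. In any rank, such a $K$ is thus a CKT of $g$ exactly when it is a Killing tensor of $\hat g$.

**Theorem 4.** *(i) Let the base be compact and Riemannian, and the fibre arbitrary. Then every Killing tensor of $g$ is a finite sum of products $K'\bar k$. Here $\bar k$ is a Killing tensor of $\bar g$, and $K'$ is a Killing tensor of $g$ that depends on the fibre variables only through $\bar H$.*

*(ii) Let both factors be compact and Riemannian. Then every CKT of $g$ is, up to a multiple of $H$, a finite sum of products of Killing tensors of $\hat g$ and $\bar g$.*

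## IV. Three simple examples

First, let $\hat g$ be anti-de Sitter space, realized as $x\cdot x=-1$ in $\mathbb R^{m-1,2}$. Take a constant $(k+1)$-form $\Theta\ne0$ with $0\le k<m$. The pullbacks $\alpha$ of $x\cdot\Theta$ and $\alpha'$ of $\Theta$ form a special pair with constant $-1$. On any Sasakian fibre with contact form $\eta$, Einstein or not, $(\eta,\frac12\mathrm d\eta)$ is a special pair with constant $1$. Hence

$$\psi=w^{k+3}\bigl(\tfrac12\,\alpha\wedge\mathrm d\eta-(-1)^k\alpha'\wedge\eta\bigr) \tag{4.1}$$

is CKY for every $w$.

Now let $b$ be a constant vector with $b\cdot\Theta=0$, and set $w=1/(b\cdot x)$ on a region where this is positive. Then $\lambda=-wb-x$, so $\lambda\cdot\alpha=0$ and $\lambda\cdot\alpha'=-\alpha$. By (2.2) and Theorem 2, $\psi$ is a KY form. It is not a sum of lifts: applying $\delta_+$ to the base factors annihilates type (a), but not $w^{-k-3}\psi$.

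Second, let $\hat g$ and $\bar g$ be cones, with radial fields $\hat\rho$ and $\bar\rho$ obeying $\nabla_a\rho=a$. For parallel forms of positive degree, $(\hat\rho+\bar\rho)\cdot(\hat\omega\wedge\bar\omega)$ is a chain with two terms. The $n$-form

$$\tfrac12(\hat\rho^2-\bar\rho^2)\,\bar\varepsilon-\hat\rho\wedge(\bar\rho\cdot\bar\varepsilon)$$

is a square, with $\alpha=\frac12\hat\rho^2$ and $\beta=\frac12\bar\rho^2\bar\varepsilon$. So all four types occur.

Third, let $g=\mathrm dr^2+r^2\bar g$, where $\bar g$ is a round sphere of radius $\kappa$, and let $y$ be a first spherical harmonic. Then $(P_r+i/r)^l$ is a base mode with $\mu=il$, and $(y-i\kappa Xy)^j$ is a fibre mode with $\mu=ij/\kappa$. For $\kappa=j/l$, their product yields Killing tensors of the kind found in [10], which do not commute with $\bar H$. Thus, unlike for direct products, compactness of the fibre cannot replace that of the base in Theorem 4(i).

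## V. Static black holes

Consider the metric

$$g=-N(r)\,\mathrm dt^2+\frac{\mathrm dr^2}{N(r)}+r^2\bar g, \tag{5.1}$$

where $N$ is a rational function with a pole at $r=0$. The coordinate $r>0$ ranges over an interval on which $N$ is finite and nonzero. This covers the Schwarzschild–Tangherlini and Reissner–Nordström black holes, with any cosmological constant.

**Theorem 5.** *Let $\bar g$ be any compact Riemannian metric. Every Killing tensor of (5.1), of any rank, is a polynomial in the metric, the vector $\partial_t$, and the Killing tensors of $\bar g$. Every CKY $p$-form with $2\le p\le D-2$ equals*

$$r^{p+1}\bar f+r^{p-1}\,\mathrm dt\wedge\mathrm dr\wedge\bar h, \tag{5.2}$$

*where $\bar f$ is a KY form and $\bar h$ a CCKY form of $\bar g$.*

For rank two tensors on the four-dimensional Schwarzschild spacetime, the first statement can be found in [16]. The proof of Theorem 5 is in Appendix B.

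## VI. Summary

We have replaced the sufficient lifting criteria of [3] by a complete description of the hidden symmetries of a warped space. Beyond products, the only CKY forms are pairs, chains, and squares. All Killing tensors and CKTs come from matching modes, and they factorize under the compactness assumptions of Theorem 4.

These results reduce the problem to equations on the separate factors. They do not classify the factors on which those equations have solutions. In particular, it would be interesting to know which compact manifolds admit fibre modes with $\mu\ne0$.

## Appendix A: Proofs of Theorems

### A curvature lemma

The following lemma takes the place of the integration argument of [6].

**Lemma 1.** *Let $\mathcal E$ be a finite-dimensional real space of CKY $j$-forms in dimension $d$, with $0<j<d$. Suppose that $\Phi\mathcal E$ and $\Xi\mathcal E$ consist of CKY forms, and that $T_0=\Phi\Xi+\Xi\Phi$ preserves $\mathcal E$. Then $T_0$ is diagonalizable over $\mathbb C$. If $2j\ne d$ or $d=2$, its eigenvalues are real.*

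*Proof.* Differentiating (2.1) gives

$$\nabla^2_{a,b}\alpha=b\cdot(a\wedge\Xi\Phi\alpha)+b\wedge(a\cdot\Phi\Xi\alpha).$$

In a complex orthonormal frame, put $L_{ab}\alpha=e_a\wedge(e_b\cdot\alpha)-e_b\wedge(e_a\cdot\alpha)$. Antisymmetrizing, we obtain

$$R(e_a,e_b)\,\alpha=-L_{ab}T_0\alpha. \tag{A1}$$

The curvature acts on forms as a fixed multiple of $\sum_{c,e}R_{abce}L_{ce}$. Its pair symmetry therefore gives

$$\sum_{a<b}R(e_a,e_b)\alpha\otimes L_{ab}\gamma=\sum_{a<b}L_{ab}\alpha\otimes R(e_a,e_b)\gamma.$$

With $\Omega=\sum_{a<b}L_{ab}\otimes L_{ab}$, this reads

$$\Omega\,(T_0\alpha\otimes\gamma-\alpha\otimes T_0\gamma)=0,\qquad \alpha,\gamma\in\mathcal E\otimes\mathbb C. \tag{A2}$$

The Hodge dual commutes with $L_{ab}$, so we may assume $2j\le d$. At a given point, let $\mathcal N$ be the set of forms $\nu=v_1\wedge\dots\wedge v_j\neq0$ whose factors span a totally null complex subspace. For orthogonal vectors, $\Omega(v\otimes v')=-v'\otimes v$. It follows that $\Omega(\nu\otimes\nu)=-j\,\nu\otimes\nu$. Since $\Omega$ is symmetric for the bilinear metric pairing, (A2) implies

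$$\langle T_0\alpha,\nu\rangle\langle\gamma,\nu\rangle=\langle\alpha,\nu\rangle\langle T_0\gamma,\nu\rangle,\qquad \nu\in\mathcal N. \tag{A3}$$

The set $\mathcal N$ spans all $j$-forms, because these form an irreducible $O(d,\mathbb C)$-module.

Suppose $T_0\alpha=c\alpha+\gamma$ and $T_0\gamma=c\gamma$. Then (A3) gives $\langle\gamma,\nu\rangle^2=0$ on $\mathcal N$, so $\gamma=0$. Hence $T_0$ is diagonalizable.

Suppose $T_0\alpha=c\alpha$ with $c$ not real, and take $\gamma=\alpha^*$, the complex conjugate. Then $\langle\alpha,\nu\rangle\langle\alpha^*,\nu\rangle=0$ on $\mathcal N$. For $2j<d$, the set $\mathcal N$ is a single orbit of the connected group $SO(d,\mathbb C)$, hence an irreducible variety. So one of the two factors vanishes identically, and $\alpha=0$ at the point. For $d=2$, the operator $\Omega=L_{12}\otimes L_{12}$ is invertible, and (A2) gives $\alpha=0$ directly. ∎

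### Theorem 1

By conformal invariance, we must find the CKY forms $u$ of the product $\hat g+\bar g$.

**1. Component equations.** Write $u=\sum u_k$, with $u_k$ of base degree $k$. Let $\hat\Phi,\hat\Xi,\hat\delta_\pm$ act on the base indices and variables. Let $\bar\Phi,\bar\Xi,\bar\delta_\pm$ act on those of the fibre, with an extra sign $(-1)^k$. Hatted and barred operators then anticommute.

As in [6], we project (2.1) onto bidegrees, with $a$ tangent to either factor. This shows that each $u_k$ satisfies the CKY equation along each factor. It also shows that the components of $\Phi u$ are $\hat\Phi u_k$ and $\bar\Phi u_k$, and those of $\Xi u$ are $\hat\Xi u_k$ and $\bar\Xi u_k$. Components of the same bidegree must agree, so

$$\hat\Phi u_k=\bar\Phi u_{k+1},\qquad \hat\Xi u_{k+1}=\bar\Xi u_k,\qquad k_0\le k<k_1. \tag{A4}$$

Conversely, if each $u_k$ is CKY along both factors and (A4) holds, these components assemble into strengths for $u$, and $u$ is CKY. Equations (A4) are equivalent to

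$$\hat\delta_\pm u=\bar\delta_\pm u. \tag{A5}$$

Types (a)–(c) satisfy (A5) by direct substitution. For type (d), both sides equal $\delta_\pm\alpha\wedge\beta^\circ+(-1)^k\alpha^\circ\wedge\delta_\pm\beta$. This proves sufficiency.

**2. Separation of variables.** We show that $u$ is a finite sum of products. This claim is symmetric in the factors, so assume $m\ge2$. A *slice* is the base form obtained by fixing the fibre point and the fibre indices. It suffices to show that the slices of each $u_k$ span a finite-dimensional space.

Take $k_0\le k<k_1$, and suppose first that $k+1<m$. The slices of $\hat\Phi u_k=\bar\Phi u_{k+1}$ are closed. They are also CKY, because $\bar\Phi$ differentiates only along the fibre. So they lie in a finite-dimensional space. The kernel of $\Phi$ on CKY $k$-forms is finite-dimensional too, which proves the claim for $u_k$.

The slices of $\hat\Xi u_{k+1}=\bar\Xi u_k$ then span a finite-dimensional space, and $\Xi$ has finite-dimensional kernel on CKY $(k+1)$-forms. This proves the claim for $u_{k+1}$.

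If $k+1=m$, then $k\ge1$. We argue in the opposite order, starting from the slices of $\hat\Xi u_{k+1}=\bar\Xi u_k$, which are KY $k$-forms.

**3. Reduction to linear algebra.** Write $u=\sum_i\alpha_i\wedge\beta_i$, where each family is linearly independent and consists of forms of definite degree. Their spans $V=\bigoplus V_k$ and $W=\bigoplus W_l$ consist of CKY forms. Equation (A5) becomes

$$\sum_i\delta_\pm\alpha_i\wedge\beta_i=\sum_i(-1)^{\deg\alpha_i}\,\alpha_i\wedge\delta_\pm\beta_i. \tag{A6}$$

Hence $\delta_\pm$ preserve $V$ and $W$. Their matrices on $W$ are the transposes of those on $V$, up to signs depending only on the degree.

A splitting of $V$ into graded invariant subspaces splits $u$ into solutions of (A5). We may therefore assume that $V$ is indecomposable.

The operator $T=\delta_+\delta_-+\delta_-\delta_+$ preserves degrees and commutes with $\delta_\pm$. So it is either invertible or nilpotent on $V$. The anticommutator of $\hat\delta_+-\bar\delta_+$ and $\hat\delta_--\bar\delta_-$ is $\hat T+\bar T$, and it annihilates $u$. Thus $T$ on $W$ is minus the transpose of $T$ on $V$.

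**4. Invertible $T$.** The operators $T^{-1}\delta_-\delta_+$ and $T^{-1}\delta_+\delta_-$ are complementary projections. Hence $V$ is the direct sum of the invariant subspaces $\delta_-V_{k+1}\oplus\delta_+V_k$, and only one of these is nonzero. So $V=V_k\oplus V_{k+1}$, with $V_k=\Xi V_{k+1}$ and $V_{k+1}=\Phi V_k$. By transposition $W$ has the same structure, and $T=T_0$ on both.

One factor has dimension $d\ge2$. Of the two consecutive degrees present on it, at least one satisfies all the conditions on $j$ in Lemma 1. So $T$ is diagonalizable with real eigenvalues in that degree, and hence on all of $V$ and $W$. Indecomposability forces $\dim V_k=1$, and (A6) gives type (b).

**5. Relations for nilpotent $T$.** For $k_0<k<k_1$ we have $T=T_0$ on $V_k$, so Lemma 1 gives

$$T=0\quad\text{on }V_k,\qquad k_0<k<k_1. \tag{A7}$$

We claim that also

$$\delta_-\delta_+\delta_-=0,\qquad \delta_+\delta_-\delta_+=0. \tag{A8}$$

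Take $k_0\le k<k_1$ and put $l=p-k$. On $V_{k+1}$, the first operator equals $T_0\delta_-$. If $k>0$, it vanishes by Lemma 1 applied to $\delta_-V_{k+1}$. Up to sign, its transpose is the same operator on $W_l$, which likewise vanishes if $l>1$. So the first relation holds unless $p=1$. In the same way, the second holds if $k+1<m$ or $l<n$, that is, unless $p=D-1$.

Suppose that $p=1$ and the first relation fails. It then fails on both factors, so we may work on one of dimension $d\ge2$, writing $g$ for its metric. There we have a conformal Killing vector $\alpha$ with

$$\mathcal L_\alpha g=2\sigma g,\qquad \nabla\mathrm d\sigma=\tau g,\qquad \tau=\delta_-\delta_+\delta_-\alpha\ne0.$$

Since $D\ge3$, the second relation holds, and it makes $\tau$ constant. The vector $v=\nabla\sigma$ thus obeys $\nabla_av=\tau a$. Hence $\mathrm{Ric}(v,\cdot)=0$, and so $(\mathcal L_\alpha\mathrm{Ric})(v,v)=0$. On the other hand,

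$$\mathcal L_\alpha\mathrm{Ric}=-(d-2)\nabla\mathrm d\sigma-(\nabla^2\sigma)\,g=-2(d-1)\tau g.$$

Therefore $v^2=0$ identically, contradicting $\nabla\nabla v^2=2\tau^2g$. The case $p=D-1$ is the Hodge dual of this one. This proves (A8).

**6. Normal forms for nilpotent $T$.** This step adapts the known decomposition of double complexes into squares and zigzags [17].

For $\alpha\in V_k$, define $\alpha^\circ$ by (3.2), which is consistent by (A7). By (A8), $\delta_\pm\alpha^\circ=0$. In the highest degree $\alpha^\circ$ is exact, and in the lowest it is a divergence. So in every case both of its strengths vanish, and it is parallel.

Suppose that some $\alpha^\circ\ne0$. Since $(\alpha^\circ)^\circ=0$, the forms $\alpha$ and $\alpha^\circ$ are independent. Choose a linear functional $\ell$, supported in degree $k$, with $\ell(\alpha^\circ)=1$ and $\ell(\alpha)=0$. Consider the functionals

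$$v\mapsto\ \ell(v^\circ),\quad -\ell(\delta_-v),\quad \ell(\delta_+v),\quad \ell(v).$$

They are dual to $\alpha,\ \delta_+\alpha,\ \delta_-\alpha,\ \alpha^\circ$. In an extreme degree, one of the two middle forms and its functional vanish and are omitted. By (A7) and (A8), the common kernel of the functionals is an invariant complement of the span of these forms. So the forms are a basis of $V$, and

$$u=\alpha^\circ\wedge\beta+\alpha\wedge\beta_0+\delta_+\alpha\wedge\beta_1+\delta_-\alpha\wedge\beta_2.$$

Comparing coefficients in (A6) gives $\beta_1=-(-1)^k\delta_-\beta$, $\beta_2=(-1)^k\delta_+\beta$, and $\delta_\pm\beta_0=0$. It also shows that $\beta$ satisfies (3.2) with $\beta^\circ=\beta_0$, which is parallel by the argument above. This is type (d).

Otherwise, all products of two $\delta$'s vanish on $V$. Let $Z=\ker\delta_+\cap\ker\delta_-$, and let $C$ be a graded complement. Then $V$ is the sum of the invariant subspaces $C_{\rm even}\oplus Z_{\rm odd}$ and $C_{\rm odd}\oplus Z_{\rm even}$, so it equals one of them.

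Thus $V$ is a finite row of vector spaces joined by linear maps of alternating direction. By Gabriel's theorem for quivers of type $A$ [18], an indecomposable such row consists of one-dimensional spaces on an interval of degrees, joined by isomorphisms. By (A6), an interval with one degree gives type (a), and a longer one gives type (c). ∎

### Theorem 2

By (2.2), $\psi$ is KY exactly when $\Xi u+\lambda\cdot u=0$. With the components found in step 1, this means

$$\hat\Xi u_k+\lambda\cdot u_k=0\quad\text{for all }k,\qquad \bar\Xi u_m=0.$$

Equivalently, $\Xi\alpha+\lambda\cdot\alpha=0$ for all $\alpha\in V$, and $\Xi=0$ on $W_{p-m}$. By (2.2) on the base, the first condition says that $w^{k+1}\alpha$ is KY for $\tilde g$.

The summands constructed above are built from elements of $V$ and $W$, so they inherit these conditions. Conversely, the conditions on the separate terms imply the displayed equations.

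The CCKY case follows in the same way from $\hat\Phi u_k+\lambda\wedge u_k=0$ and $\bar\Phi u_0=0$. ∎

### Theorem 3

Let $J$ be the ideal generated by $2\bar H-1$ in the Killing case. In the conformal case, add the generator $H$, or equivalently $h$. We write $\equiv$ for congruence modulo $J$. The operators $X$ and $Y$ commute and preserve $J$, and

$$w^2\{K,H\}\equiv(X+Y)K. \tag{A9}$$

**1. Reduction modulo $J$.** A homogeneous polynomial in $J$ is zero in the Killing case, and a multiple of $H$ in the conformal case. Indeed, at each point $\mathbb C[P]$ and $\mathbb C[P]/(H)$ are graded integral domains in which $\bar H\neq0$; for the second ring we use $D\ge3$. In such a ring, a nonzero multiple of $2\bar H-1$ is never homogeneous.

Hence a homogeneous $K$ is a (conformal) Killing tensor if and only if $(X+Y)K\equiv0$.

Applied to (3.9), the operator $X+Y=(X-\mu)+(Y+\mu)$ gives a telescoping sum, which vanishes modulo $J$ by (3.8). Since $X+Y$ reverses parity in the momenta, it annihilates the even and odd parts separately. This proves sufficiency and the last statement of the theorem.

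**2. A polynomial equation for $X$.** Each class modulo $J$ has a unique representative that is trace-free in the fibre momenta and, in the conformal case, also in the base momenta. Degrees refer to this representative. The operator $X$ does not raise the base degree, and $Y$ does not raise the fibre degree.

Let $K$ be a (conformal) Killing tensor of rank $q$. The classes

$$X^jK\equiv(-Y)^jK,\qquad j=0,1,2,\dots$$

are annihilated by $X+Y$. They have base degree at most $q$ by the left side, and fibre degree at most $q$ by the right side. So each is represented by a (conformal) Killing tensor of rank $2q$ or $2q+1$, and together they span a finite-dimensional space.

It follows that $Q(X)K\equiv0$ for some monic polynomial $Q$ with constant coefficients. Multiplying by $\pm Q(-z)$, we may take $Q(z)=\sum_jc_jz^{2e-2j}$ with $c_0=1$.

**3. Separation of variables.** Fix a base point and expand $K$ in the base momenta. Each coefficient $\phi$ has degree at most $q$ and solves $Q(X)\phi\equiv0$. We show that such solutions form a finite-dimensional space.

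We may assume that $\phi$ has definite parity, and make it homogeneous of degree $q'\in\{q,q+1\}$. Then

$$\sum_jc_j(2\bar H)^jX^{2e-2j}\phi=0.$$

In coordinates $x$ with velocities $v$, this expresses $(v\cdot\partial_x)^{2e}\phi$ through lower derivatives of the components of $\phi$. By the representation theory of $\mathfrak{sl}_2$, the operator $(v\cdot\partial_x)^{2e}$ is injective on polynomials of bidegree $(2e+q',q')$ in $(x,v)$.

Differentiating the equation $q'$ times therefore expresses all derivatives of order $2e+q'$ linearly through lower ones. A solution is thus determined by a finite jet at one point, as required.

**4. Normal form.** By step 3 we can write

$$K\equiv\sum_if_i\phi_i, \tag{A10}$$

with two finite families of linearly independent classes. The equation $(X+Y)K\equiv0$ shows that $Y$ preserves the span of the $f_i$ and $X$ preserves the span of the $\phi_i$. The two matrices are minus the transposes of each other.

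As in [8], we pass to a Jordan basis. On a block $\phi_j=(X-\mu)^j\phi$, $0\le j<s$, the equation gives $(Y+\mu)f_j\equiv-f_{j-1}$, with $f_{-1}=0$. So this block contributes (3.9) with $f=f_{s-1}$. ∎

### Theorem 4

We use the following observation. Suppose that a vector field, each of whose orbits stays in a compact set, preserves a finite-dimensional space of smooth functions. Evaluation at finitely many points separates that space, so the flow acts on it as a bounded one-parameter group. The generator is then diagonalizable, with imaginary eigenvalues.

**(i)** The flow of $Y$ preserves the compact level sets of $h$. So $Y$ is diagonalizable on the span of the $f_i$ in (A10). Let $Yf=-\mu f$, and let $f^{(d)}\neq0$ and $f^{(d-1)}$ be the parts of $f$ of the two highest degrees. Then

$$\{f^{(d)},\tilde H\}=0,\qquad \{f^{(d-1)},\tilde H\}=-\mu\,w^{-2}f^{(d)}.$$

Follow a geodesic of $\tilde g$ on which the constant $f^{(d)}$ is nonzero. Along it $f^{(d-1)}$ is bounded, while $w^{-2}$ has a positive lower bound. This forces $\mu=0$. Hence $Yf_i=0$ and $X\phi_i\equiv0$ for all $i$.

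**(ii)** Fibre classes are functions on the compact unit cotangent bundle. So $X$ is diagonalizable on the span of the $\phi_i$, with imaginary eigenvalues.

Base classes are taken modulo $w^2h=\hat H+\frac12$, and on them $Y\equiv\{\,\cdot\,,\hat H\}$. The substitution $P\to iP$ turns them into functions on the compact bundle $\hat H=\frac12$. It turns $Y$ into $i$ times the generator of the geodesic flow. So $Y$ has real eigenvalues on the span of the $f_i$.

The eigenvalues of $X$ and $Y$ are opposite, so all of them vanish. Again $Yf_i\equiv0$ and $X\phi_i\equiv0$.

**Restoring homogeneity.** In both cases, the class of $K$ lies in $\ker Y\otimes\ker X$. Choose bases of the two kernels whose elements have definite parity and linearly independent leading terms. The leading terms of their products are then independent too. So the expansion of $K$ contains only products $f\phi$ for which $q-\deg f-\deg\phi$ is even and nonnegative.

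Make $f$ homogeneous of degree $\deg f$, using powers of $2\bar H$ in case (i) and of $-2\hat H$ in case (ii). Make $\phi$ homogeneous of degree $q-\deg f$, using powers of $2\bar H$. By the argument of step 1 in the proof of Theorem 3, these are Killing tensors of the stated kinds. The difference between $K$ and the resulting sum is homogeneous and lies in $J$. It is therefore zero in case (i), and a multiple of $H$ in case (ii). ∎

## Appendix B: Symmetries of static black holes

Here we prove Theorem 5. Let $a\ge1$ be the order of the pole of $N$ at $r=0$.

### 1. Forms

With $z=1/r$ and $S=z^2N(1/z)$, we have $\hat g=-S\,\mathrm dt^2+\mathrm dz^2/S$. Its curvature $-S''/2$ is a rational function growing like $z^a$, so it is not constant on any interval.

By (A1), a nonzero parallel 1-form or a nonzero special pair with $c\ne0$ would make this curvature constant on an open set. This excludes type (b), and type (a) in base degree one. Types (c) and (d) are excluded because the fibre is compact. What remains is (5.2).

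### 2. Killing tensors

Since the fibre is compact, $X$ is diagonalizable in (A10). We therefore need only the solutions of $Yf=-\mu f$. Put $E=-P_t$, $P=P_r$, and $U=r^{-2}-E^2/N$. Then $h=\frac12(NP^2+U)$ and

$$Y=r^2\Bigl(\frac EN\,\partial_t+Z\Bigr),\qquad Z=NP\,\partial_r-\tfrac12(N'P^2+U_r)\,\partial_P.$$

For $f$ of degree at most $d$, the equation expresses the symmetrized derivative of each homogeneous part algebraically through the others. The operator $v\cdot\partial_x$ is injective in bidegree $(d+1,j)$ for $j\le d$. So all derivatives of order $d+1$ are linear combinations of lower ones, with analytic coefficients. For fixed $\mu$, these solutions are thus analytic and form a finite-dimensional space, on which $\partial_t$ acts.

**Circular orbits.** Since $f$ is polynomial in $E$, we may take $E$ complex. The field $Z$ vanishes at $(r,P=0)$ when $E^2=2N^2/(r^3N')$. Its linearization there has eigenvalues $\pm\Lambda$, where

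$$\Lambda^2=-\tfrac12NU_{rr}=-\frac{B}{r^4},\qquad B=3N-2rN'+\frac{rNN''}{N'}.$$

As $r\to0$, we have $B\sim(a+2)N$. The rational functions $B$, $BN'/r$, and $E^2$ of $r$ all have poles at $r=0$, so none of them is constant.

**The exponents vanish.** Let $f=e^{\nu t}G(r,P,E)\ne0$ be a solution that is an eigenvector of $\partial_t$. Then

$$ZG=-\Bigl(\frac{\mu}{r^2}+\frac{\nu E}{N}\Bigr)G.$$

For all but finitely many $E$, the function $G(\cdot,\cdot,E)$ is not identically zero. Its lowest Taylor term at a circular orbit is an eigenfunction of the linearized field. Hence $\mu/r^2+\nu E/N\in\mathbb Z\Lambda$.

For all but finitely many $r$, this holds with both signs of $E$. Adding and subtracting the two relations, and squaring, gives integers $n_1,n_2$ with

$$4\mu^2=-n_1^2B,\qquad 8\nu^2=-n_2^2\,BN'/r.$$

Some pair $(n_1,n_2)$ occurs for infinitely many $r$. Since $B$ and $BN'/r$ are nonconstant rational functions, $\mu=\nu=0$. So nonzero solutions have $\mu=0$ and are polynomial in $t$.

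**No dependence on $t$.** If a solution depended on $t$, repeated differentiation would give a solution $tG_1+G_0$ with $G_1\ne0$. Then

$$ZG_1=0,\qquad ZG_0=-(E/N)\,G_1.$$

Choose a circular orbit with $\Lambda\ne0$ and $G_1(\cdot,\cdot,E)\not\equiv0$. In formal Birkhoff coordinates $x,y$ at this orbit, $Z=F(xy)(x\partial_x-y\partial_y)$ with $F(0)\neq0$. The kernel of $Z$ consists of series in $xy$, and no series in its image contains a monomial $(xy)^j$. But the lowest term of $(E/N)G_1$ is such a monomial, a contradiction.

**The remaining solutions.** We are left with $f=G(r,P,E)$ and $ZG=0$. The parts of $G$ that are even and odd in $P$ are separately invariant.

The odd part vanishes on $P=0$, to which $Z$ is transverse wherever $U_r\ne0$. So it vanishes on an open set, and by analyticity everywhere.

In the even part, the equation forces the leading term in $P$ to be $C(E)N^jP^{2j}$, with $C$ a polynomial. Subtracting $C(E)(2h)^j$ and repeating shows that $f$ is a polynomial in $E$ and $h$.

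Finally, we restore homogeneity as in the proof of Theorem 4, using the basis $E^ih^j$ of $\ker Y$. These elements become $E^iH^j$, which proves the theorem. ∎
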